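\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\Hy}{\mathbb H}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\vol}{\operatorname{vol}}

\title{\bf Parabolic laminations and hyperfiniteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bermúdez and Hector proved that an oriented Borel lamination by planes
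covers the torus if and only if it is hyperfinite. They could relate
these conditions to parabolicity and amenability only modulo a null
set. We prove three results.

\medskip\noindent
(1) A Borel lamination by planar surfaces is hyperfinite if and only if
it admits a parabolic metric. No null set is discarded. This answers
their question.

\noindent
(2) A Borel lamination by planes is hyperfinite if and only if it is
hyper-u-amenable. For foliations and topological laminations by planes,
ordinary amenability is enough.

\noindent
(3) Their covering theorem fails in every dimension $n\geq3$: some
hyperfinite lamination with leaves $\R^n$ is not defined by an action of
$\R^n$, even almost everywhere.
\end{abstract}

\section*{Introduction}
This paper concerns the Borel laminations of Bermúdez and Hector
\cite{BH}. Such a lamination $(X,\F)$ is a standard Borel space divided
into manifolds, the leaves, by charts that are smooth along the leaves
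and Borel across them. A map is called BT if it is Borel and is
continuous along the leaves. We consider two kinds of geometric
structure.

\begin{itemize}
\item {\em Coverings and actions:} a BT-covering of $\T^n$ is a BT-map
$X\to\T^n$ that restricts to a covering on each leaf. It lifts the
translations to a locally free BT-action of $\R^n$ whose orbits are the
leaves.

\item {\em Parabolic metrics:} a Riemannian manifold is parabolic if,
for each compact set $K$, there are compactly supported smooth functions
equal to $1$ on $K$ with arbitrarily small Dirichlet energy.
Equivalently, Brownian motion is recurrent \cite{Gr}. A Borel metric on
$\F$ is parabolic if every leaf is. For a plane this means conformal
equivalence to $\C$, as in \cite{BH}. For other surfaces our definition
is wider than theirs.
\end{itemize}

The leaves induce a countable Borel equivalence relation $E$ on a
complete transversal. The relation, and the lamination, are called:
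\begin{itemize}
\item[i)] {\em Hyperfinite} if $E$ is an increasing union of finite
Borel equivalence relations.

\item[ii)] {\em Amenable} if there are probability measures
$\lambda_k^x$ on the class of $x$, Borel in $x$, such that
$\|\lambda_k^x-\lambda_k^y\|_1\to0$ whenever $xEy$ \cite{JKL}.

\item[iii)] {\em Hyper-u-amenable} if these measures can be chosen so
that $\sum_k\|\lambda_k^x-\lambda_k^y\|_1<\infty$ whenever $xEy$. This
restates a definition of Naryshkin and Vaccaro \cite{NV}; see
\S\ref{sec:hua}.
\end{itemize}
We use (ii) in place of the definition by an operator on
$L^\infty(\F,\lambda)$ in the introduction of \cite{BH}. Read literally,
that definition is always satisfied: take a mean on one fixed leaf and
regard its values as constant functions.

The central result of \cite{BH} is that an oriented lamination by planes
is hyperfinite if and only if it is a BT-covering of $\T^2$, if and only
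if it is defined by a free BT-action of $\R^2$ \cite[Theorems 0.1 and
4.1]{BH}. (The orientation is implicit there, and is necessary.) Flat
metrics, parabolic metrics and amenability join this list only modulo a
quasi-invariant measure \cite[Theorem 0.3]{BH}, through the
Connes--Feldman--Weiss theorem \cite{CFW}. The authors leave open
whether a parabolic lamination is hyperfinite. Our main result removes
the measure.

\begin{thm}\label{thm:main}
For an oriented Borel lamination $(X,\F)$ by planes, the following
conditions are equivalent:
\begin{enumerate}
\item $(X,\F)$ is hyperfinite;
\item $(X,\F)$ is a BT-covering of $\T^2$;
\item $(X,\F)$ is defined by a free BT-action of $\R^2$;
\item up to BT-isomorphism, $(X,\F)$ admits a complete flat Borel metric;
\item $(X,\F)$ admits a parabolic Borel metric;
\item $(X,\F)$ is hyper-u-amenable.
\end{enumerate}
Conditions (1), (5) and (6) are equivalent without the orientation.
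\end{thm}

The equivalence of (1), (2) and (3) is the theorem of \cite{BH} just
quoted, and these conditions easily give (4). The new work is the return
from (5) to (1), through (6). The implication (5)$\Rightarrow$(6) holds
for leaves of any dimension and topology. It comes from a change of time
in the Green function of a recurrent network. For (6)$\Rightarrow$(1) we
uniformize the leaves and obtain a Borel graph whose components look
like $\Hy^2$ or $\Hy^3$. We then prove that every hyper-u-amenable
hyperbolic Borel graph of bounded degree is hyperfinite
(Theorem~\ref{thm:hyp}).

The parabolic criterion is not confined to planes, cylinders and tori.
Call a surface {\em planar} if it is homeomorphic to a domain of the
sphere. It may have any set of ends, for instance a Cantor set.

\begin{thm}\label{thm:planar}
A Borel lamination by surfaces whose noncompact leaves are planar is
hyperfinite if and only if it admits a parabolic Borel metric.
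\end{thm}

For foliations, and for laminations in the topological sense, condition
(6) can be replaced by the weakest usual form of amenability.

\begin{thm}\label{thm:top}
Let $\F$ be a leafwise smooth lamination by planes of a second countable
locally compact Hausdorff space. The following conditions are equivalent:
\begin{enumerate}
\item $\F$ is hyperfinite;
\item $\F$ is amenable;
\item $\F$ is hyperfinite mod$(\mu)$ for every quasi-invariant
transverse measure $\mu$.
\end{enumerate}
If $\F$ is oriented, they are thus equivalent to all the conditions of
Theorem~\ref{thm:main}.
\end{thm}

One may hope for the same covering theorem with leaves $\R^n$. Our last
result shows that dimension two is the limit.

\begin{thm}\label{thm:dim}
For every $n\geq3$ there is an oriented hyperfinite lamination whose
leaves are diffeomorphic to $\R^n$, with an invariant transverse
measure, such that no saturated Borel set of full measure is a
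BT-covering of $\T^n$, is defined by a locally free BT-action of $\R^n$,
or carries a complete flat Borel metric.
\end{thm}

We now compare these results with earlier work. Conley, Jackson, Marks,
Seward and Tucker-Drob introduced Borel asymptotic dimension
\cite{CJMST}, and their union theorem is an essential tool here. The
criteria of Bernshteyn--Yu \cite{BY} and of
Grebík--Marks--Rozhoň--Shinko \cite{GMRS} give hyperfiniteness from
upper bounds on volume growth. Parabolicity gives no such bound. The
closest result to ours is that of Naryshkin and Vaccaro \cite{NV}: a
{\em treeable} hyper-u-amenable relation is hyperfinite.
Theorem~\ref{thm:hyp} extends it from trees to hyperbolic graphs, and
keeps their idea of reading a direction from almost invariant measures.
The measured antecedents are the work of Kaimanovich \cite{Kai} and the
classical fact that recurrence implies amenability almost everywhere.
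Lexicographically least geodesics were used for boundary actions in
\cite{MS,NV0}. Passing from complex planes to hyperbolic $3$-spaces
follows Lyubich and Minsky \cite{LM}. The proof of Theorem~\ref{thm:dim}
uses Bing doubles \cite{Bi} and Blankinship's permutation of circle
factors \cite{Bl}.

Two examples discussed in \cite{BH} illustrate the gain. The parabolic
foliation of Ghys \cite{Gh}, whose conformal class contains no
measurable flat metric, is hyperfinite on the whole manifold. And every
free BT-action of the affine group of the line has the same orbits as a
free BT-action of $\R^2$ (Example~\ref{ex:group}).

Two questions remain open. We do not prove that {\em every} amenable
Borel lamination by planes is hyperfinite. That statement contains the
open problem of whether amenable treeable relations are hyperfinite
(Remark~\ref{rem:tree}). Nor do we prove Theorem~\ref{thm:planar} for
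leaves of infinite genus, where we obtain only hyper-u-amenability.

\section{Laminations and equivalence relations}
\subsection{Regular atlases}\label{sec:atlas}
Leaves are Hausdorff, second countable and $C^\infty$. Let $B$ be the
open unit ball of $\R^n$. As usual, we refine the atlas and assume that
it has the following form (compare \cite[\S6]{BH}). There is a standard
Borel space $T$ and, for each $t\in T$, a smooth open embedding $p_t$ of
$2B$ in a leaf $L_t$, depending in a Borel way on $t$. The {\em plaques}
$P_t=p_t(B)$ cover $X$, and the family $p_t(2B)$ is locally finite in
each leaf.

Write $tEs$ if $L_t=L_s$. Call distinct $t,s$ {\em adjacent} if
$P_t\cap P_s\neq\varnothing$. This is a locally finite Borel graph whose
components are the $E$-classes. Normalizing a fixed bump function gives
a Borel family of smooth functions $\chi_t\geq0$, supported in
$\overline{P_t}$, with $\sum_t\chi_t=1$. In particular Borel metrics
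exist.

\subsection{Borel equivalence relations}
We use the following standard facts.
\begin{itemize}
\item The classes of a countable Borel equivalence relation can be
enumerated by Borel maps (Lusin--Novikov), and injective Borel images of
Borel sets are Borel (Lusin--Souslin) \cite{Ke}.
\item A locally finite Borel graph has a proper Borel coloring with
countably many colors. If its degrees are less than $q$, then $q$ colors
suffice \cite{KST}.
\item A countable Borel equivalence relation that Borel reduces to a
hyperfinite one is hyperfinite \cite{DJK}.
\end{itemize}

\subsection{Hyper-u-amenability}\label{sec:hua}
Let $(\lambda_k)$ witness that $E$ is hyper-u-amenable, and put
\[
\rho(x,y)=\sum_k\|\lambda_k^x-\lambda_k^y\|_1,\qquad
\bar\lambda_k=\frac1k(\lambda_1+\dots+\lambda_k).
\]
Then $\rho$ is a finite Borel pseudometric on each class, and
\begin{equation}\label{eq:cesaro}
\|\bar\lambda_k^x-\bar\lambda_k^y\|_1\leq\rho(x,y)/k .
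\end{equation}

In \cite[\S3]{NV}, $E$ is hyper-u-amenable if it is an increasing union
of Borel graphs $R_n$, each carrying measures that become invariant
uniformly along its edges. Choosing $\lambda_k$ with error at most
$2^{-k}$ on $R_k$ gives our condition. Conversely, \eqref{eq:cesaro} and
the lemma on subgraphs in \cite[\S3]{NV} show that the graphs
$\{\rho\leq n\}$ satisfy theirs.

\begin{lem}\label{lem:red}
Let $E,E'$ be countable Borel equivalence relations on $T,T'$. Suppose
that Borel maps $\sigma:T\to T'$ and $\pi:T'\to T$ induce inverse
bijections between the sets of classes. Then $E$ is hyperfinite, or
hyper-u-amenable, if and only if $E'$ is.
\end{lem}
\begin{proof}
Both maps are reductions, which settles hyperfiniteness. If
$(\lambda_k)$ is a witness for $E$, then
$v\mapsto\sigma_*\lambda_k^{\pi(v)}$ is a witness for $E'$.
\end{proof}
In particular, these properties do not depend on the transversal.

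\subsection{Borel asymptotic dimension}
A Borel graph with path metric $d$ has {\em Borel asymptotic dimension
at most $m$} if the following holds. For every $r$ there is a Borel
equivalence relation whose classes have uniformly bounded $d$-diameter,
such that each ball of radius $r$ meets at most $m+1$ classes.

\begin{thm}[{\cite[Theorem 7.3]{CJMST}}]\label{thm:union}
Let $\G_1\subset\G_2\subset\cdots$ be locally finite Borel graphs, each
of finite Borel asymptotic dimension. Then the connectedness relation of
$\bigcup_n\G_n$ is hyperfinite.
\end{thm}

\section{Hyperbolic graphs}
In a connected graph with path metric $d$, write
$(y|z)_x=\frac12(d(x,y)+d(x,z)-d(y,z))$. The graph is {\em
$\delta$-hyperbolic} if any geodesics $\alpha,\alpha'$ from $x$ to $y$
and $z$ satisfy $d(\alpha(t),\alpha'(t))\leq\delta$ for all integers
$0\leq t\leq(y|z)_x$. Graphs uniformly quasi-isometric to $\Hy^m$ are
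$\delta$-hyperbolic with a common $\delta$ \cite[III.H]{BrH}. This
section proves the following theorem.

\begin{thm}\label{thm:hyp}
Let $\G$ be a Borel graph of bounded degree on a standard Borel space
$V$, all of whose components are $\delta$-hyperbolic. If its
connectedness relation is hyper-u-amenable, then it is hyperfinite.
\end{thm}

The idea is as follows. Seen from a vertex, an almost invariant measure
either gives substantial mass to some long direction or does not.
Vertices of the second kind form bounded clusters. A vertex of the first
kind follows its direction to a marker, and nearby vertices reach only
boundedly many markers.

\subsection{Choice of the constants}
Let $d$ be the path metric of $\G$, and let $b(R)$ be the largest
cardinality of a $d$-ball of radius $R$. Take $\rho$ as in
\S\ref{sec:hua}. Let $\G_n$ consist of the edges $xy$ of $\G$ with
$\rho(x,y)\leq n$, and let $d_n\geq d$ be its path metric. The graphs
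$\G_n$ increase to $\G$.

Fix integers $n,r\geq1$ and put
\[
q=b(4r),\qquad h=4rq,\qquad D=2h+16r,\qquad
\varepsilon=\frac1{12\,b(2D)} .
\]
Since $\rho\leq nd_n$, inequality \eqref{eq:cesaro} gives a Borel family
of probability measures $\lambda^x$ such that
\begin{equation}\label{eq:eps}
d_n(x,y)\leq2r\ \Longrightarrow\ \|\lambda^x-\lambda^y\|_1\leq\varepsilon .
\end{equation}
A {\em chain} is a sequence of vertices in which consecutive terms have
$d_n$-distance at most $2r$.

For $x,z$ in one component, let $S(x,z)=\{w:(z|w)_x\geq D\}$. Call $x$
{\em directed} if $\lambda^x(S(x,z))>1/3$ for some $z$, and {\em
central} otherwise. These are Borel conditions.

\subsection{Central points}
\begin{lem}\label{lem:central}
Two points joined by a chain of central points are at $d$-distance less
than $2D$.
\end{lem}
\begin{proof}
Suppose not. There is then a chain $x_0,\dots,x_j$ of distinct central
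points in which $j$ is the first index with $d(x_0,x_j)\geq2D$. We have
$j\leq b(2D)$, so $\|\lambda^{x_0}-\lambda^{x_j}\|_1\leq1/12$ by
\eqref{eq:eps}. For every $w$ in the component,
\[
(x_j|w)_{x_0}+(x_0|w)_{x_j}=d(x_0,x_j)\geq2D .
\]
Hence $S(x_0,x_j)$ and $S(x_j,x_0)$ cover the component. Both endpoints
are central, so $1\leq\frac13+\frac13+\frac1{12}$, a contradiction.
\end{proof}

\subsection{Directed points}
For each directed $x$, choose in a Borel way a vertex $z(x)$ such that
$S_x=S(x,z(x))$ has $\lambda^x$-measure greater than $1/3$. Since $S_x$
is nonempty, $d(x,z(x))\geq D$. Fix a Borel linear order on $V$, and let
$\gamma_x$ be the lexicographically least geodesic of $\G$ from $x$ to
$z(x)$. Each subpath of $\gamma_x$ is the least geodesic between its own
endpoints, so those endpoints determine it.

Fix also a Borel coloring $V\to\{1,\dots,q\}$ in which distinct vertices
at $d$-distance at most $4r$ have different colors. On a geodesic
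$(v_0,\dots,v_m)$ we define {\em marked} positions by induction on the
color. Position $i$ is marked if there is no marked position $j$ with
$|i-j|\leq4r$ such that $v_j$ has smaller color than $v_i$. Then:
\begin{itemize}
\item[a)] marked positions are more than $4r$ apart;
\item[b)] every position is within $4r$ of a marked one;
\item[c)] whether $i$ is marked depends only on the colors at positions
within $h$ of $i$.
\end{itemize}
For (c), induction shows that a position of color $c$ depends only on
positions within $4r(c-1)$.

Let $M(x)$ be the vertex at the first marked position of $\gamma_x$ that
is at least $h+4r$. By (b), this position is at most $h+12r$. The map
$M$ is Borel, and $d(x,M(x))\leq D$.

\begin{lem}\label{lem:directed}
On the directed points of a $d_n$-ball of radius $r$, the map $M$ takes
at most $6\,b(3\delta)^2$ values.
\end{lem}
\begin{proof}
Let $a$ be the center of the ball and $U$ its set of directed points.
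For $x\in U$ we have $\lambda^a(S_x)>\frac13-\frac1{12}=\frac14$. A
maximal disjoint family of these sets therefore has at most three
members, and each $S_y$ with $y\in U$ meets one of them. So it suffices
to fix $x\in U$ and show that $M$ takes at most $2\,b(3\delta)^2$ values
on the points $y\in U$ with $S_y\cap S_x\neq\varnothing$.

Given such a $y$, choose $w\in S_x\cap S_y$ and geodesics
$\alpha,\alpha'$ from $x,y$ to $w$. Put $\beta=d(y,w)-d(x,w)$. Then
$|\beta|\leq d(x,y)\leq2r$. By the definition of $S_x$ and $S_y$,
\[
d(\gamma_x(t),\alpha(t))\leq\delta,\qquad
d(\gamma_y(t),\alpha'(t))\leq\delta\qquad(0\leq t\leq D).
\]
For $2r\leq t\leq D-2r$, the points $\alpha(t)$ and $\alpha'(t+\beta)$
are both at distance $d(x,w)-t$ from $w$. This is at most $(x|y)_w$,
because $(x|y)_w\geq d(x,w)-2r$. Hyperbolicity at $w$ now gives
\[
d(\gamma_x(t),\gamma_y(t+\beta))\leq3\delta\qquad(2r\leq t\leq D-2r).
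\]

Let $\sigma_y$ be the part of $\gamma_y$ between positions $2r+\beta$
and $D-2r+\beta$. Its endpoints are within $3\delta$ of $\gamma_x(2r)$
and $\gamma_x(D-2r)$, and they determine it. So there are at most
$b(3\delta)^2$ possibilities for $\sigma_y$.

Number the positions of $\sigma_y$ from $0$ to $D-4r=2h+12r$. By (c),
the marks of $\gamma_y$ in $[h,h+12r]$ depend only on $\sigma_y$. In
this numbering, $M(y)$ occupies the first marked position that is at
least $h+2r-\beta$, and this position lies in $[h,h+12r]$. The threshold
$h+2r-\beta$ lies in $[h,h+4r]$, an interval containing at most one mark
by (a). Thus $M(y)$ is the first or the second marked vertex of
$\sigma_y$ in $[h,h+12r]$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:hyp}}
Declare two vertices equivalent if they are joined by a chain of central
points, or by a chain of directed points on which $M$ is constant. This
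is a Borel equivalence relation. By Lemma~\ref{lem:central} and the
bound $d(x,M(x))\leq D$, each class has at most $b(2D)$ elements. Its
$d_n$-diameter is therefore at most $2r\,b(2D)$.

Any two points of a $d_n$-ball of radius $r$ form a chain. So the ball
meets at most one central class and, by Lemma~\ref{lem:directed}, at
most $6\,b(3\delta)^2$ directed classes. This bound does not depend on
$r$. Each $\G_n$ thus has finite Borel asymptotic dimension, and
Theorem~\ref{thm:union} applies. \qed

\begin{rem}
By \cite[\S3]{NV}, a free continuous action of a countable group on a
$\sigma$-compact Polish space is hyper-u-amenable if it is hyperfinite
modulo every measure. For a hyperbolic group, Theorem~\ref{thm:hyp} then
shows that the action is hyperfinite. In \cite{NV} this is proved for
virtually free groups.
\end{rem}

\subsection{Proper cocycles}
Fix $o\in\Hy^m$. A Borel map $a:E\to\Isom(\Hy^m)$ is a {\em cocycle} if
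$a(t,s)a(s,u)=a(t,u)$. It is {\em proper} if, for all $t$ and $R$, only
finitely many $s$ in the class of $t$ satisfy $d(o,a(t,s)o)\leq R$.

\begin{cor}\label{cor:cocycle}
A hyper-u-amenable countable Borel equivalence relation with a proper
cocycle into $\Isom(\Hy^m)$ is hyperfinite.
\end{cor}
\begin{proof}
Let $Q\subset\Hy^m$ be countable and dense. On $T\times Q$, define the
distance from $(t,p)$ to $(s,q)$ to be $d(p,a(t,s)q)$ if $tEs$, and
$\infty$ otherwise. This is a Borel pseudometric. For fixed $t$, the map
$(s,q)\mapsto a(t,s)q$ sends $[t]_E\times Q$ onto a dense subset of
$\Hy^m$ and preserves distances.

By properness, the graph of pairs at distance less than $1$ is locally
finite on each $T\times\{q\}$. Hence $T\times Q$ is a countable union of
$1$-separated Borel sets. Running through them greedily gives a maximal
$1$-separated Borel set $V$. Over each $E$-class, $V$ is isometric to a
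$1$-separated, $2$-dense subset of $\Hy^m$.

Join points of $V$ at distance at most $5$. This graph has bounded
degree. Its components correspond to the $E$-classes and are uniformly
quasi-isometric to $\Hy^m$. Let $\pi:V\to T$ be the projection, and
choose a Borel map $\sigma:T\to V$ with $\pi\sigma(t)Et$.
Lemma~\ref{lem:red} and Theorem~\ref{thm:hyp} finish the proof.
\end{proof}

\section{Parabolic laminations}
In this section the dimension and topology of the leaves are arbitrary.
We prove the following statement.

\begin{thm}\label{thm:par}
Let $(X,\F)$ be a Borel lamination.
\begin{itemize}
\item[a)] If it admits a parabolic Borel metric, it is hyper-u-amenable.
\item[b)] If it is hyperfinite, it admits a parabolic Borel metric.
\end{itemize}
\end{thm}

\subsection{Recurrent networks}
Consider a locally finite Borel graph with Borel conductances
$c(x,y)=c(y,x)>0$ on its edges. Its energy is
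$\mathcal E(f)=\sum_{\{x,y\}}c(x,y)(f(x)-f(y))^2$. It is {\em recurrent}
if, for every $x$, there are finitely supported functions $f$ with
$f(x)=1$ and arbitrarily small energy.

\begin{lem}\label{lem:net}
On a recurrent Borel network there are Borel probability measures
$\lambda_k^x$, supported on the component of $x$, such that for every
edge $xy$,
\[
\|\lambda_k^x-\lambda_k^y\|_1\leq\frac8{k\,c(x,y)} .
\]
\end{lem}
\begin{proof}
Work in one component, with counting measure. Let $\Delta\geq0$ be the
self-adjoint operator given by the closure of $\mathcal E$ on finitely
supported functions. For $\kappa>0$, let $g_\kappa(x,z)$ be the
symmetric kernel of $(\Delta+\kappa)^{-1}$, and put
$R_\kappa(x)=g_\kappa(x,x)$. The kernel is the limit of the Dirichlet
Green functions of finite balls, so it is nonnegative and Borel in
$(\kappa,x,z)$. We have
\[
\frac1{R_\kappa(x)}=\inf\{\mathcal E(f)+\kappa\|f\|_2^2:
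f(x)=1,\ f\text{ finitely supported}\}.
\]
By recurrence, $R_\kappa(x)\to\infty$ as $\kappa\to0$. Also
$R_\kappa(x)\leq1/\kappa$. The resolvent identity gives
$-\partial_\kappa R_\kappa(x)=\sum_zg_\kappa(x,z)^2$. Therefore
\[
\lambda_k^x(z)=\frac1k\int_{\{\kappa:\ k\leq R_\kappa(x)\leq2k\}}
g_\kappa(x,z)^2\,d\kappa
\]
defines a probability measure.

We need two consequences of the maximum principle. It applies because
functions in $\ell^2$ vanish at infinity. First, $g_\kappa(x,\cdot)$ is
largest at $x$. Second,
\begin{equation}\label{eq:harnack}
g_\kappa(y,z)\geq\frac{g_\kappa(x,y)}{R_\kappa(x)}\,g_\kappa(x,z).
\end{equation}
Indeed, the difference of the two sides vanishes at $z=x$, and
$\Delta+\kappa$ applied to it is nonnegative at every other $z$.

Now let $xy$ be an edge and put $\tau=1/c(x,y)$. In the equation
\[
\sum_{y'}c(x,y')\bigl(R_\kappa(x)-g_\kappa(x,y')\bigr)+\kappa R_\kappa(x)=1
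\]
every term is nonnegative. Hence
$R_\kappa(y)\geq g_\kappa(x,y)\geq R_\kappa(x)-\tau$. By symmetry,
$|R_\kappa(x)-R_\kappa(y)|\leq\tau$.

We may assume $k\geq2\tau$, since otherwise the claimed bound exceeds
$2$. If $k+\tau\leq R_\kappa(x)\leq2k-\tau$, then
$k\leq R_\kappa(y)\leq2k$, and \eqref{eq:harnack} gives
$g_\kappa(y,z)\geq(1-\tau/k)g_\kappa(x,z)$ for all $z$. Integrating over
these $\kappa$, we obtain
\[
\sum_z\min(\lambda_k^x(z),\lambda_k^y(z))
\geq(1-\tau/k)^2(1-2\tau/k)\geq1-4\tau/k .
\]
Thus $\|\lambda_k^x-\lambda_k^y\|_1\leq8\tau/k$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:par}(a)}
For a smooth function $u$ on a leaf, let $m_t(u)$ be its average on
$P_t$. The Poincaré inequality on the Euclidean ball gives
\[
\int_{P_t}|u-m_t(u)|^2\leq C_t\int_{P_t}|\nabla u|^2 .
\]
Here $C_t>0$ depends only on the extreme eigenvalues of the metric in
the chart on $\overline B$, so it can be chosen Borel. For adjacent
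$t,s$, integration over $P_t\cap P_s$ gives
\[
|m_t(u)-m_s(u)|^2\leq\Lambda(t,s)\int_{P_t\cup P_s}|\nabla u|^2,
\qquad \Lambda(t,s)=\frac{2(C_t+C_s)}{\vol(P_t\cap P_s)} .
\]

Let $N_t$ be the number of plaques meeting $P_t$, itself included, and
put $c(t,s)=\Lambda(t,s)^{-1}(N_t+N_s)^{-2}$. If a point $x$ lies in $j$
plaques, each of them has $N_t\geq j$. Hence
\[
\sum_{\{t,s\}:\,x\in P_t\cup P_s}(N_t+N_s)^{-2}
\leq\sum_{t:\,x\in P_t}N_t^{-1}\leq1 ,
\]
where the first sum runs over edges. The function $t\mapsto m_t(u)$
therefore has energy at most $\int|\nabla u|^2$. It is finitely
supported if $u$ is compactly supported, and equals $1$ at $t$ if $u=1$
on $P_t$. So the network is recurrent.

Take the measures of Lemma~\ref{lem:net} with $k=2^j$. Their errors are
summable on each edge. By the triangle inequality, they are summable on
each pair of $E$-related points. \qed

\subsection{Proof of Theorem \ref{thm:par}(b)}
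Write $E$ as an increasing union of finite Borel relations $E_k$,
$k\geq1$. Choose numbers $\frac12<b_{k+1}<a_k<b_k<1$, and smooth
functions $\theta_k$ equal to $0$ on $[0,a_k]$ and to $1$ on $[b_k,1]$.
For an $E_k$-class $C$, put
\[
\varphi_C=\sum_{t\in C}\chi_t,\qquad u_{k,C}=\theta_k\circ\varphi_C,
\qquad A_{k,C}=\{a_k\leq\varphi_C\leq b_k\}.
\]
The function $u_{k,C}$ has compact support, and its differential is
supported in $A_{k,C}$.

The sets $A_{k,C}$ are pairwise disjoint. If $C$ and $C'$ are disjoint,
this follows from $\varphi_C+\varphi_{C'}\leq1$. Otherwise we may assume
$C\subset C'$ and $k<k'$, and then
$\varphi_{C'}\geq\varphi_C\geq a_k>b_{k'}$ on $A_{k,C}$. The family is
also locally finite. Indeed, given a compact subset $K$ of a leaf, for
every large $k$ a single $E_k$-class $C$ has $\varphi_C=1$ on $K$. For
that class, $u_{k,C}=1$ on $K$.

Let $g_0$ be any Borel metric, and define
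\[
M_{k,C}=1+k\int|du_{k,C}|_{g_0}\,d\!\vol_{g_0},\qquad
g=g_0+\sum_{k,C}M_{k,C}^2\,du_{k,C}\otimes du_{k,C}.
\]
This is a Borel metric. Only one term of the sum is nonzero on
$A_{k,C}$. Dropping the indices, we obtain
\[
\int|du|_g^2\,d\!\vol_g
=\int\frac{|du|_{g_0}^2}{\sqrt{1+M^2|du|_{g_0}^2}}\,d\!\vol_{g_0}
\leq\frac1M\int|du|_{g_0}\,d\!\vol_{g_0}\leq\frac1k .
\]
Every leaf is therefore parabolic for $g$. \qed

\section{Laminations by planar surfaces}
\subsection{Uniformization of the leaves}\label{sec:unif}
Let $(X,\F)$ be a lamination by surfaces with a Borel metric. Conformal
maps and Möbius transformations are allowed to reverse orientation. Thus
the conformal groups of the disc $\D$ and of the sphere $\widehat\C$ are
$\Isom(\Hy^2)$ and $\Isom(\Hy^3)$.

By Koebe's theorem, a planar Riemann surface embeds conformally in
$\widehat\C$ \cite{AS}. On a parabolic manifold, bounded harmonic
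functions are constant \cite{Gr}. These facts give the following
classical rigidity.

\begin{lem}\label{lem:rigid}
Let $\Omega\subset\widehat\C$ be a parabolic domain. Every conformal
embedding $\Omega\to\widehat\C$ is the restriction of a Möbius
transformation. Moreover, $\widehat\C\setminus\Omega$ contains no
continuum with more than one point.
\end{lem}
\begin{proof}
After composing with Möbius transformations, we may assume that the
embedding $f$ is holomorphic, that $\infty\in\Omega$, and that
$f(z)=\alpha z+O(1)$ near $\infty$. Since $f$ is injective, it is
bounded away from any neighborhood of $\infty$. So $f(z)-\alpha z$ is
bounded and holomorphic on $\Omega$, hence constant.

If the complement contained such a continuum, the Riemann mapping
theorem would embed $\Omega$ in $\D$. This would give a nonconstant
bounded holomorphic function.
\end{proof}

Fix distinct points $\zeta_0,\zeta_1,\zeta_2\in B$. In each of the two
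cases below there is exactly one map $u_t$ with the stated properties
for which $u_t\circ p_t$ preserves orientation.
\begin{itemize}
\item[(H)] The leaf $L_t$ is conformally a disc. Then $u_t:L_t\to\D$ is
a conformal diffeomorphism with $u_tp_t(0)=0$ and
$\partial_1(u_tp_t)(0)$ real and positive.
\item[(P)] The leaf $L_t$ is planar and parabolic. Then
$u_t:L_t\to\widehat\C$ is a conformal embedding, and $u_tp_t$ sends
$\zeta_0,\zeta_1,\zeta_2$ to $0,1,\infty$.
\end{itemize}
The next lemma is proved in \S\ref{sec:borel}.

\begin{lem}\label{lem:borel}
The set of $t$ of type {\rm(H)} is Borel. On this set, and on any
saturated Borel set of type {\rm(P)}, the map
$(t,s,\zeta)\mapsto u_tp_s(\zeta)$, defined for $tEs$, is Borel.
\end{lem}

\begin{prop}\label{prop:proper}
If all leaves have type {\rm(H)}, or all have type {\rm(P)}, then
$a(t,s)=u_tu_s^{-1}$ defines a proper Borel cocycle into $\Isom(\Hy^2)$
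or $\Isom(\Hy^3)$, respectively.
\end{prop}
\begin{proof}
In case (P), the map $u_tu_s^{-1}$ extends uniquely to a Möbius
transformation by Lemma~\ref{lem:rigid}. The cocycle identity is clear.
The cocycle is Borel by Lemma~\ref{lem:borel}, since $a(t,s)$ is
determined by its values at the points $u_sp_s(\zeta)$ with $\zeta$
rational.

In case (H) we have $a(t,s)0=u_tp_s(0)$. Properness follows from local
finiteness of the atlas.

In case (P), suppose that properness fails. Then there are distinct
$s_j$ in the class of some $t$ for which $a(t,s_j)$ converges to a
Möbius transformation. The continuum $u_t(\overline{P_{s_j}})$ contains
the images of $0,1,\infty$ under $a(t,s_j)$. So the spherical diameters
of these continua are bounded below. By local finiteness, they
eventually avoid each compact subset of $u_t(L_t)$. A subsequence
converges in the Hausdorff metric to a continuum outside $u_t(L_t)$ with
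more than one point. This contradicts Lemma~\ref{lem:rigid}.
\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:planar}}
We begin with Theorem~\ref{thm:planar}. One direction is
Theorem~\ref{thm:par}(b). Conversely, suppose that the metric is
parabolic. Compact leaves correspond to finite $E$-classes. They form a
Borel set on which there is nothing to prove. The other leaves have type
(P). On them, $E$ is hyper-u-amenable by Theorem~\ref{thm:par}(a) and
has a proper cocycle by Proposition~\ref{prop:proper}.
Corollary~\ref{cor:cocycle} shows that it is hyperfinite.

Now let all leaves be planes. Theorem~\ref{thm:par} gives
(1)$\Rightarrow$(5)$\Rightarrow$(6) in Theorem~\ref{thm:main}. Assume
(6) and choose any Borel metric. By the uniformization theorem, each
leaf has type (H) or (P). The resulting partition is Borel by
Lemma~\ref{lem:borel}. Proposition~\ref{prop:proper} and
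Corollary~\ref{cor:cocycle} apply to both parts and give (1). No
orientation has been used so far.

For an oriented lamination, (1), (2) and (3) are equivalent by
\cite[Theorem 4.1]{BH}. Under (2), pulling back the smooth structure and
the flat metric of $\T^2$ gives (4). Under (4), a BT-isomorphic
lamination is parabolic, hence hyperfinite, and (1) follows. \qed

\begin{ex}\label{ex:group}
Suppose that a lamination by planes is defined by a BT-action of an
amenable Lie group $G$. Exhaust $G$ by compact sets $K_k$. By Reiter's
condition, there are probability densities $f_k$ on $G$ that change by
at most $2^{-k}$ in $L^1$ under left translation by elements of $K_k$.
Choose a Borel map $\pi:X\to T$ with $x\in P_{\pi(x)}$. Let
$\lambda_k^t$ be the image of $f_k(g)\,dg$ under
$g\mapsto\pi(g^{-1}p_t(0))$. These measures witness condition (6), so
the lamination is hyperfinite. A free action of the connected affine
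group of the line also orients its orbits, so (3) holds for it.
\end{ex}

\subsection{Topological laminations}
We prove Theorem~\ref{thm:top}. Hyperfiniteness implies amenability, and
(2)$\Rightarrow$(3) is the theorem of \cite{CFW}.

Assume (3), and take the transversal $T$ of a regular topological atlas.
The leaves are simply connected, so the holonomy groupoid on $T$ has
trivial isotropy. It is therefore the relation $E$, with a second
countable, locally compact, Hausdorff étale topology. Condition (3) says
that this groupoid is amenable for every quasi-invariant measure.

For such a groupoid, this implies topological amenability
\cite[Theorem 3.3.7]{AR}. That is, there are continuous systems of
probability measures for which $\|\lambda_k^x-\lambda_k^y\|_1\to0$
uniformly on compact subsets of $E$. Exhaust $E$ by compact sets, and
pass to a subsequence with error at most $2^{-k}$ on the $k$-th set.
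Then $E$ is hyper-u-amenable, and Theorem~\ref{thm:main} gives (1). \qed

\begin{rem}\label{rem:tree}
An amenable relation that is Borel bounded is hyper-u-amenable
\cite[\S3]{NV}. Theorem~\ref{thm:main} applies in that case too.

To replace (6) by amenability in complete generality, one would have to
solve the problem \cite[6.4(C)]{JKL}. Indeed, a treeable relation has a
locally finite treeing \cite{JKL}. Order the edges at each vertex in a
Borel way and thicken the trees to oriented ribbon surfaces. Their
interiors are planes. They form a Borel lamination that induces the
given relation on the vertices.
\end{rem}

\section{Laminations by $\R^n$}
This section proves Theorem~\ref{thm:dim}. In a Euclidean leaf, disjoint
cubes can capture most members of any finite family of sets of bounded
diameter. We build leaves from cells that are linked too thoroughly for
this to be possible.

\subsection{Pairwise Bing doubles}
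Let $V=D^2\times S^1$. Its meridian is $\partial D^2\times\{*\}$, and
its longitude is $\{*\}\times S^1\subset\partial V$.

\begin{lem}\label{lem:bing}
For every $N\geq2$ there are disjoint orientation-preserving smooth
embeddings $e_1,\dots,e_N:V\to\inte V$ with the following properties.
\begin{itemize}
\item[a)] Each $e_i(V)$ misses a disc $D^2\times\{\theta_i\}$.
\item[b)] For $i\neq j$, the fundamental group of
$V_{ij}=V\setminus\inte(e_iV\cup e_jV)$ maps to the free group on two
generators $a,b$ as follows. The three boundary longitudes map to $1$.
With suitable base paths, the two inner meridians map to $a$ and $b$.
The outer meridian has nontrivial image.
\end{itemize}
\end{lem}
\begin{proof}
Recall the Bing double \cite{Bi}. It consists of two curves in $V$
bounding discs that meet in two clasps. The discs lie over two arcs that
cover $S^1$. When $V$ is placed in $S^3$ in the standard way, the curves
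form a trivial link. Together with the meridian of $V$, they form the
Borromean rings.

Choose distinct $\theta_1,\dots,\theta_N\in S^1$ and disjoint discs
$D_{ij}\subset\inte D^2$ for $i<j$. Place a Bing double in each
$D_{ij}\times S^1$, with spanning discs $\Delta_{ij}$ and $\Delta_{ji}$.
Arrange that $\Delta_{ij}$ misses the level $\theta_i$ and that
$\Delta_{ji}$ misses the level $\theta_j$. For each $i$, join the discs
$\Delta_{ij}$, $j\neq i$, by thin bands into one disc $\Delta_i$. Choose
these bands to miss the level $\theta_i$, the other bands, and the discs
except along their attaching arcs. Let $e_i(V)$ be a thin tubular
neighborhood of $\partial\Delta_i$, framed by $\Delta_i$. This gives (a).

Fix $i\neq j$. The set $\Delta_i\setminus\Delta_{ij}$ misses $\Delta_j$,
and likewise with $i,j$ exchanged. Shrinking $\Delta_i$ to $\Delta_{ij}$
and $\Delta_j$ to $\Delta_{ji}$ therefore isotopes the pair of framed
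curves to a Bing double with zero framings. For (b), include $V_{ij}$ in
the complement of this trivial link in $S^3$. The group of that
complement is free on the two meridians. All three longitudes are
trivial in it. The outer meridian, being the third Borromean ring, is a
nontrivial commutator.
\end{proof}

\subsection{Linked cells}
Fix $n\geq3$. Put $W=D^2\times\T^{n-2}$ and $N_k=2^{k+3}$ for $k\geq0$.
Define embeddings $e_{k,i}:W\to\inte W$, $1\leq i\leq N_k$, by applying
Lemma~\ref{lem:bing} to $D^2$ and the circle factor with index $k$
modulo $n-2$. On the other circle factors, take the identity.

For a word $\omega=(i_0,\dots,i_{k-1})$ in
$Z_k=\prod_{l<k}\{1,\dots,N_l\}$, define the {\em cell}
\[
W_\omega=e_{k-1,i_{k-1}}\circ\dots\circ e_{0,i_0}(W)\subset W .
\]
For fixed $k$ these cells are disjoint. The meridian of $W$ is
$\partial D^2\times\{*\}$.

\begin{lem}\label{lem:block}
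If $S\subset Z_k$ has density greater than $1/4$, the meridian is not
null-homotopic in $W\setminus\bigcup_{\omega\in S}\inte W_\omega$.
\end{lem}
\begin{proof}
Put $\eta_k=\sum_{l<k}1/N_l<1/4$. We prove the following by induction.
If $S$ has density greater than $\eta_k$, there are $S'\subset S$ and a
homomorphism from
$\pi_1(W\setminus\bigcup_{\omega\in S'}\inte W_\omega)$ to a free group
that kills the factor $\T^{n-2}$ of $\partial W$ but not the meridian.
This implies the lemma.

For $k=0$, the complement is $\partial W=S^1\times\T^{n-2}$, and we
project to the first factor.

Let $S\subset Z_{k+1}$ have density greater than $\eta_k+1/N_k$. At
least two of the slices $S_i=\{\omega:(\omega,i)\in S\}$ have density
greater than $\eta_k$. Call them $S_i$ and $S_j$. The induction
hypothesis gives subsets $S_i',S_j'$, with complements $C_i,C_j$, and
homomorphisms to free groups $F_i,F_j$. These send the meridians to
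nontrivial elements $w_i,w_j$. Put
$S'=(S_i'\times\{i\})\cup(S_j'\times\{j\})$. The corresponding
complement is obtained by gluing $C_i$ and $C_j$ to
$V_{ij}\times\T^{n-3}$ along its two inner boundary tori.

Map $\pi_1(V_{ij}\times\T^{n-3})$ to $F_i*F_j$ by killing $\T^{n-3}$,
applying Lemma~\ref{lem:bing}(b), and sending $a\mapsto w_i$,
$b\mapsto w_j$. The last map is injective, because $w_i$ and $w_j$ have
infinite order and lie in different free factors. So the outer meridian
survives. On each gluing torus the homomorphisms agree: they kill
$\T^{n-2}$ and send the meridian to $w_i$ or $w_j$. Van Kampen's theorem
completes the induction.
\end{proof}

\subsection{Construction of the lamination}
Let $Z=\prod_{l\geq0}\{1,\dots,N_l\}$, with the product $\nu$ of the
uniform measures. Put $X_k=W\times\prod_{l\geq k}\{1,\dots,N_l\}$, and
embed $X_k$ in $X_{k+1}$ by
\[
(w,i_k,i_{k+1},\dots)\longmapsto(e_{k,i_k}(w),i_{k+1},\dots).
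\]
Each $X_k$ lies in the interior of the next. Their union $X$ is a
locally compact oriented lamination.

For $z\in Z$, let $W_k(z)$ be the copy $W\times\{(z_l)_{l\geq k}\}$ of
$W$. The leaf of $z$ is the increasing union of the interiors of the
$W_k(z)$. On a transversal $\{w_0\}\times Z\subset X_0$, the induced
relation is eventual equality. It is hyperfinite and preserves $\nu$.

Consider a composition of embeddings $e_{l,i_l}$ over $n-2$ consecutive
values of $l$. Each circle coordinate is modified exactly once, and
afterwards it avoids one value, by Lemma~\ref{lem:bing}(a). The image
thus lies in the product of $\inte D^2$ with $n-2$ open arcs. So every
compact subset of a leaf lies in a smoothly embedded closed ball. The
leaf is then an increasing union of such balls, each inside the interior
of the next. By the disc theorem \cite{Pa}, it is diffeomorphic to $\R^n$.

\subsection{Proof of Theorem \ref{thm:dim}}
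Each of the three structures in the theorem gives, on a saturated set of
full measure, a Borel distance that makes every leaf isometric to
Euclidean space and induces its topology. For an action, which is free
because the leaves are simply connected, take $d(x,v\cdot x)=|v|$. A
covering of $\T^n$ gives an action. Suppose that such a distance exists.

Choose $r>0$ so that $W_0(z)$ has diameter at most $r$ with probability
greater than $0.9$. Put $\ell=4nr$. The sets $W_k(z)$ exhaust the leaf.
So for large $k$, with probability greater than $3/4$, the cell $W_0(z)$
has diameter at most $r$ and its closed $\ell\sqrt n$-neighborhood lies
in $\inte W_k(z)$. Call such cells {\em good}. By Fubini's theorem, some
$W_k(z)$ has more than $3/4$ of its cells good.

Identify that leaf with $\R^n$, and translate a cubical grid of side
$\ell$ uniformly at random. A good cell misses the walls with
probability at least $1-nr/\ell=3/4$. Hence, for some translate, the
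good cells that miss the walls form a set $S\subset Z_k$ of density at
least $9/16$. Shrink slightly the cubes that contain them. We obtain
finitely many disjoint closed cubes in $\inte W_k(z)$ whose interiors
contain all the cells of $S$.

The meridian is null-homotopic in $W_k(z)$. Since $n\geq3$, removing the
interiors of these cubes does not change the fundamental group. So the
meridian is null-homotopic in the complement of the cells of $S$. This
contradicts Lemma~\ref{lem:block}. \qed

\section{Borel dependence of the uniformizing maps}\label{sec:borel}
It remains to prove Lemma~\ref{lem:borel}. Choose Borel maps
$s_j:T\to T$ that enumerate the $E$-classes. Encode a smooth map
$u:L_t\to\widehat\C$ by the sequence $(u\circ p_{s_j(t)})_j$ in the
Polish space $Y=C^\infty(2B,\widehat\C)^{\N}$. The following conditions
on a point of $T\times Y$ are Borel.
\begin{itemize}
\item The maps agree on overlaps, satisfy the conformality equations,
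and have the prescribed orientation and normalization. By continuity,
these conditions can be tested at countably many points.
\item The differential does not vanish. This says that it is bounded
below on every compact rational ball in every chart.
\item The resulting map $u$ is injective. This says that any two
disjoint compact rational coordinate balls have images at positive
distance.
\item In case (H), the image is $\D$. Since $u$ is open, this says that
the image of each compact rational coordinate ball lies in $\D$, and
that each disc $\{|z|\leq1-1/j\}$ is covered by finitely many such images.
\end{itemize}

In case (H), these conditions define a Borel subset of $T\times Y$. Its
section over $t$ consists of the code of $u_t$ if $L_t$ is conformally a
disc, and is empty otherwise. In case (P), work over the given saturated
Borel set. Every section then consists of the code of $u_t$, by
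Lemma~\ref{lem:rigid}.

In both cases the projection to $T$ is injective. By the Lusin--Souslin
theorem, its image is Borel, and the code of $u_t$ is a Borel function
of $t$. Evaluating the code gives the lemma. \qed

\end{document}
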